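\documentclass[10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ph}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\HR}{\mathcal H_{\mathbb R}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of selflessness for $q$-Araki-Woods $C^\ast$-algebras}
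\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kumar, Lu, and Wang that every $q$-Araki-Woods $C^*$-algebra over a real Hilbert space of dimension at least two is completely selfless, and is simple and purely infinite when the underlying orthogonal representation is nontrivial. The proof includes the tracial case and treats all dimensions at once. It uses no conjugate variables, spectral gap, rapid decay, or modular theory. In their place we use the decomposition of the $q$-Fock space under a single creation operator and the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle

\section{Introduction}

For $q\in(-1,1)$, Bo\.zejko and Speicher represented the $q$-commutation relations on a deformed Fock space \cite{BS91}. The field operators on this space generate the $q$-Gaussian algebras of \cite{BKS97}. Hiai \cite{Hia03} combined this construction with Shlyakhtenko's free quasi-free states \cite{Shl97}. To a strongly continuous orthogonal representation $U$ of $\mathbb R$ on a real Hilbert space $\HR$ he attached the \emph{$q$-Araki-Woods $C^*$-algebra} $A_q(\HR,U)$ and its vacuum state $\ph_q$. The $q$-Gaussian algebras correspond to trivial $U$.

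The structure of these $C^*$-algebras for general $q$ was understood only recently. Amrutam, Jekel, and Wasilewski \cite{AJW26} derived simplicity of the $q$-Gaussian algebras from a spectral gap and rapid decay. Klisse and Pagliero \cite{KP26} proved complete selflessness when $U$ is trivial and when $q=0$. Kumar, Lu, and Wang \cite{KLW26} then settled all remaining cases.

We recall the terminology. Let $\cA\ne\mathbb C$ be a unital $C^*$-algebra with a faithful state $\ph$. The pair $(\cA,\ph)$ is \emph{selfless} \cite{Rob25} if the diagonal embedding of $\cA$ into some norm ultrapower $\cA^\omega$ extends, from the first factor, to a state-preserving embedding of the reduced free product $(\cA,\ph)*(\cA,\ph)$. It is \emph{completely selfless} \cite{Oza25} if the extension can be chosen to induce an embedding $(\cA*\cA)\ten_{\min}\cD\to(\cA\ten_{\min}\cD)^\omega$ for every $C^*$-algebra $\cD$. The algebra $\cA$ is simple and \emph{purely infinite} if every nonzero $a\in\cA_+$ satisfies $x^*ax=1$ for some $x\in\cA$. Our purpose is to give a short proof of the following result.

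\begin{theorem}[{\cite[Theorem 1.1]{KLW26}}]\label{thm:main}
Let $-1<q<1$, let $\HR$ be a real Hilbert space with $\dim_{\mathbb R}\HR\ge2$, and let $U$ be any strongly continuous orthogonal representation of $\mathbb R$ on $\HR$. Then $(A_q(\HR,U),\ph_q)$ is completely selfless. If $U$ is nontrivial, then $A_q(\HR,U)$ is simple and purely infinite.
\end{theorem}

Most of \cite{KLW26} is devoted to Dixmier averaging in the centralizer. This is obtained from Lipschitz conjugate variables, a spectral gap for modular derivations, and a Haagerup-type inequality for balanced polynomials. The general case is then reduced to finite dimension, and the tracial case is quoted from \cite{KP26}. None of these steps is needed below. We use only the construction of the algebras, the faithfulness of $\ph_q$, the absolute continuity of the $q$-Gaussian law, and Ozawa's general criterion for complete selflessness, whose proof we recall.

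The argument rests on one estimate. Write $\cA=A_q(\HR,U)$, and let $\cC\supseteq\cA$ be the $C^*$-algebra of all creation operators. A single creation operator $\ell(\xi)$ is a weighted shift with multiplicity. Let $p$ be the projection onto $\ker\ell(\xi)^*$ and let $u_t\in\cC$ be the unitary group generated by the field operator of $\xi$. As $t\to\infty$, $u_t$ moves the range of $p$ far out along the shift, where the annihilation operators orthogonal to $\xi$ are small. If $\xi$ has real inner product with every vector of $\HR$, this gives (Proposition~\ref{prop:key})
\[
\|p\,u_t^*a\,u_t\,p-\ph_q(a)p\|\longrightarrow0,\qquad a\in\cA .
\]
When $U$ is trivial we may take $u_t\in\cA$, and selflessness follows by averaging. In general $u_t$ lies only in $\cC$. We return to $\cA$ by observing that $\cC$ is spanned by elements of $\cA$ multiplied on the right by annihilation operators. Applied to an eigenstate of one field operator, this observation gives simplicity. Applied to the powers of one element of $\cA$, it gives selflessness and pure infiniteness for nontrivial $U$.

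Several ingredients are borrowed. The shift decomposition is standard and is also used in \cite[Section 7]{KLW26}. Weakly null unitaries in the algebra of one field operator, combined with right field operators, go back to Ricard's proof of factoriality \cite{Ric05}. The vectors in Section~\ref{sec:simple} are related to the coherent states of J{\o}rgensen and Werner \cite{JW94}. The averaging in Section~\ref{sec:tracial} follows Ozawa \cite{Oza25} and Haagerup and Pisier \cite{HP93}. Klisse and Pagliero \cite{KP26} also treat the tracial case by means of two orthogonal field operators and compression relations, and we claim no priority for that case. Finally, the elements $c$ and $B$ of Lemma~\ref{lem:c} come from \cite[Sections 6--7]{KLW26}, which builds on \cite{BMRW23,KW24}. So does the plan of multiplying by powers of $c$ and then normalizing $B$. We prove directly what we need about these elements. The main savings come from Proposition~\ref{prop:key} and the proof of Theorem~\ref{thm:simple}.

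Section~\ref{sec:prelim} fixes notation and recalls Ozawa's criterion. Section~\ref{sec:one} proves the estimate above, Section~\ref{sec:simple} proves simplicity, and Section~\ref{sec:selfless} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, and $0^0=1$. The data $q$, $\HR$, $U$ of Theorem~\ref{thm:main} are fixed throughout.

\subsection{The $q$-Araki-Woods $C^*$-algebra}
Write $U_t=A_U^{it}$ on the complexification of $\HR$. Let $\cH$ be the completion of the complexification for the inner product $\ip{\xi}{2A_U(1+A_U)^{-1}\eta}$. From now on $\ip\cdot\cdot$ and $\perp$ refer to this new inner product. By \cite{Shl97}, $\HR$ sits isometrically in $\cH$ as a closed real subspace, $\HR\cap i\HR=\{0\}$, and $\HR+i\HR$ is dense. In particular $\dim_{\mathbb C}\cH\ge2$. The new inner product is real on $\HR$ exactly when it agrees with the original one, that is, when $U$ is trivial.

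Let $\cF$ be the $q$-Fock space over $\cH$, with vacuum vector $\Omega$ \cite{BS91}. The left and right creation operators $\ell(\xi)\colon w\mapsto\xi\ten w$ and $r(\xi)\colon w\mapsto w\ten\xi$ are bounded and depend continuously on $\xi\in\cH$. Their adjoints kill $\Omega$ and satisfy
\begin{equation}\label{eq:ann}
\begin{aligned}
\ell(\xi)^*(\xi_1\ten\cdots\ten\xi_n)&=\sum_{k=1}^nq^{k-1}\ip{\xi}{\xi_k}\,\xi_1\ten\cdots\ten\widehat{\xi_k}\ten\cdots\ten\xi_n,\\
r(\xi)^*(\xi_1\ten\cdots\ten\xi_n)&=\sum_{k=1}^nq^{n-k}\ip{\xi}{\xi_k}\,\xi_1\ten\cdots\ten\widehat{\xi_k}\ten\cdots\ten\xi_n.
\end{aligned}
\end{equation}
For $\xi\in\cH$ put $L_\xi=\sqrt{1-q}\,\ell(\xi)$ and $X_\xi=L_\xi+L_\xi^*$. The $q$-commutation relation and its iterates read
\begin{equation}\label{eq:ccr}
L_\eta^*L_\xi^m=(1-q^m)\ip\eta\xi L_\xi^{m-1}+q^mL_\xi^mL_\eta^*,\qquad m\ge1 .
\end{equation}
We work with the two algebras
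\[
\cA=A_q(\HR,U)=C^*(1,X_\xi:\xi\in\HR)\ \subseteq\ \cC=C^*(1,L_\xi:\xi\in\cH),
\]
and write $\ph=\ip{\Omega}{\cdot\,\Omega}$ for the vacuum state on $B(\cF)$. We quote two facts. The state $\ph$ is faithful on $\cA$ \cite{Hia03}. For a unit vector $\xi\in\cH$, the distribution of $X_\xi$ under $\ph$ is a rescaled $q$-Gaussian law, which is absolutely continuous \cite[Theorem 1.10]{BKS97}.

Put $d_n=\prod_{j=1}^n(1-q^j)$, $d_0=1$, and $C_q=\prod_{j\ge1}(1-|q|^j)^{-1}$. Any product of factors $1-q^j$ with distinct $j\ge1$ lies between $C_q^{-1}$ and $C_q$.

By \eqref{eq:ccr}, the \emph{monomials} $L_{\xi_1}\cdots L_{\xi_m}L_{\eta_1}^*\cdots L_{\eta_n}^*$, with $m,n\ge0$, span a dense subspace of $\cC$. The creation operators in them can be traded for elements of $\cA$.

\begin{lemma}\label{lem:span}
The elements $aL_{\eta_1}^*\cdots L_{\eta_n}^*$, with $a\in\cA$, $n\ge0$ and $\eta_j\in\cH$, span a dense subspace of $\cC$.
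\end{lemma}

\begin{proof}
Their closed span $\mathcal V$ is a left $\cA$-module. We show that it contains every monomial, by induction on the number $m$ of creation operators. The case $m=0$ is clear. For $m\ge1$ write the monomial as $L_\xi x$. By linearity and continuity we may assume $\xi\in\HR$. Then $L_\xi x=X_\xi x-L_\xi^*x$. Here $x\in\mathcal V$, and by \eqref{eq:ccr} $L_\xi^*x$ is a linear combination of monomials with at most $m-1$ creation operators.
\end{proof}

\subsection{Ozawa's criterion}
We use \cite[Theorem 13]{Oza25} in the following local form; see also \cite[Theorem C]{KP26}. Nothing about $\cA\subseteq B(\cF)$ enters except that $\cA\neq\mathbb C$ and that $\ph$ is faithful on $\cA$. We include the argument to match the definition given in the introduction.

\begin{theorem}[Ozawa]\label{thm:ozawa}
Suppose that for every finite set $F\subseteq\cA$ and every $\varepsilon>0$ there is $T\in B(\cF)$ such that
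\begin{equation}\label{eq:ozawa}
\|T^*aT-\ph(a)1\|<\varepsilon\quad\text{and}\quad\|T^*a\Omega\|<\varepsilon\quad\text{for }a\in F,\qquad\dist(T+T^*,\cA)<\varepsilon .
\end{equation}
Then $(\cA,\ph)$ is completely selfless.
\end{theorem}

\begin{proof}
Take a cofinal ultrafilter $\omega$ on the pairs $(F,\varepsilon)$ with $1\in F$ and $\varepsilon<1$. We obtain $T\in B(\cF)^\omega$ with $T+T^*\in\cA^\omega$, $T^*aT=\ph(a)1$, and $\ph^\omega(xT^*a)=0$ for all $a\in\cA$ and $x\in B(\cF)^\omega$.

Let $\cP$ be the reduced free product of $(\cA,\ph)$ with the Toeplitz algebra $C^*(s)$ in its vacuum state, where $s$ is the unilateral shift. For a unital $C^*$-algebra $\cD$, the algebra $\cP\ten_{\min}\cD$ is the Toeplitz--Pimsner algebra of the completely positive map $\ph(\cdot)1\ten\id$ on $\cA\ten_{\min}\cD$. It is therefore the universal $C^*$-algebra generated by a unital copy of $\cA\ten_{\min}\cD$ and an operator $s$ with $s^*(a\ten d)s=\ph(a)1\ten d$ \cite[Section 4.6]{BO08}. So $s\mapsto T\ten1$ defines a $*$-homomorphism
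\[
\Theta_{\cD}\colon\cP\ten_{\min}\cD\to(B(\cF)\ten_{\min}\cD)^\omega
\]
which is the diagonal embedding on $\cA\ten_{\min}\cD$.

The algebra $\cP$ is the closed span of $\cA$ and of words that begin with some $as$ or end with some $s^*a$. The free product state and $\ph^\omega\circ\Theta_{\mathbb C}$ both vanish on these words, so they coincide. As the free product state has a faithful GNS representation, $\Theta_{\mathbb C}$ is injective. Slicing by functionals on $\cD$ shows that $\Theta_{\cD}$ is injective too. Finally, $\Theta_{\mathbb C}$ maps $C^*(\cA,s+s^*)$ into $\cA^\omega$. If $w\in C^*(s+s^*)$ is a Haar unitary, this subalgebra contains $C^*(\cA,w\cA w^*)\cong\cA*\cA$ (see the proof of \cite[Theorem 2.6]{Rob25}). Restricting to it gives the required embeddings. Nonunital $\cD$ are handled by adjoining a unit.
\end{proof}

\section{Compressions along a single creation operator}\label{sec:one}

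\subsection{The shift decomposition}
Let $\xi\in\cH$ be a unit vector, and put $K=\ker L_\xi^*$. By \eqref{eq:ccr},
\[
\ip{L_\xi^m\kappa}{L_\xi^n\kappa'}=\delta_{m,n}\,d_n\ip\kappa{\kappa'},\qquad\kappa,\kappa'\in K .
\]
Hence $\delta_n\ten\kappa\mapsto d_n^{-1/2}L_\xi^n\kappa$ is an isometry $\ell^2(\mathbb N_0)\ten K\to\cF$. It is onto by induction on the degree, because the $n$-particle vectors orthogonal to the image under $L_\xi$ of the $(n-1)$-particle space lie in $K$. Under this identification,
\[
\Omega=\delta_0\ten\Omega,\qquad L_\xi=S\ten1,\qquad\text{where }S\delta_n=\sqrt{1-q^{n+1}}\,\delta_{n+1}.
\]
In particular $\cC_\xi:=C^*(1,L_\xi)=C^*(S)\ten1$, and
\begin{equation}\label{eq:powers}
C_q^{-1/2}\|w\|\le\|L_\xi^mw\|\le C_q^{1/2}\|w\|,\qquad w\in\cF,\ m\ge0 .
\end{equation}
The vector $\delta_0$ is cyclic for the Jacobi matrix $S+S^*$, and its spectral measure is absolutely continuous. So $X_\xi$ has purely absolutely continuous spectrum. It has no eigenvectors, and by the Riemann--Lebesgue lemma
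\begin{equation}\label{eq:RL}
e^{itX_\xi}\longrightarrow0\quad\text{weakly as }|t|\to\infty .
\end{equation}

Let $Q_m^\xi$ be the projection onto the range of $L_\xi^m$, which is $\ell^2(\{m,m+1,\dots\})\ten K$. Let
\[
p_\xi=1-Q_1^\xi=1-L_\xi(L_\xi^*L_\xi)^{-1}L_\xi^*\in\cC_\xi
\]
be the projection onto $K$. The operators that vanish far out along the shift form the set
\[
\cJ_\xi=\Bigl\{x\in B(\cF):\lim_{m\to\infty}\|xQ_m^\xi\|=0\Bigr\}.
\]

\begin{lemma}\label{lem:J}
Let $\xi\in\cH$ be a unit vector.
\begin{enumerate}
\item[(i)] $\cJ_\xi$ is a closed left ideal of $B(\cF)$, and $\cJ_\xi\cC_\xi\subseteq\cJ_\xi$.
\item[(ii)] $\cJ_\xi$ contains $p_\xi$, $1-L_\xi^*L_\xi$ and $1-L_\xi L_\xi^*$. It also contains $L_\eta^*$ and $1-p_\eta$ for every unit vector $\eta\perp\xi$.
\item[(iii)] $\cC$ is contained in the norm closure of $\cC_\xi+\cJ_\xi+\cJ_\xi^*$.
\item[(iv)] If a bounded net $(y_i)$ in $\cC_\xi$ tends weakly to $0$, then $\|xy_iz^*\|\to0$ for all $x,z\in\cJ_\xi$.
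\item[(v)] There is an isometry $v\in\cC$ with $p_\xi v=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_\xi$ and $Q_m=Q_m^\xi$.

(i) The first assertion is clear. The second follows from $LQ_m=Q_{m+1}LQ_m$ and $L^*Q_m=Q_{m-1}L^*Q_m$.

(ii) We have $p_\xi Q_1=0$, and $1-S^*S$ and $1-SS^*$ are diagonal with entries $q^{n+1}$ and $q^n$. If $\eta\perp\xi$, then $L_\eta^*L^m=q^mL^mL_\eta^*$, so \eqref{eq:powers} gives $\|L_\eta^*Q_m\|\le C_q|q|^m\|L_\eta\|$. Thus $L_\eta^*\in\cJ_\xi$, and $1-p_\eta$ is a left multiple of $L_\eta^*$.

(iii) It suffices to consider monomials in which each vector is either $\xi$ or orthogonal to $\xi$. If all the vectors equal $\xi$, the monomial is in $\cC_\xi$. Otherwise the monomial or its adjoint has the form $xL_\eta^*L^{*k}$ with $\eta\perp\xi$, and this lies in $\cJ_\xi$ by (i) and (ii).

(iv) For fixed $m$, the operator $(1-Q_m)y_i(1-Q_m)$ is an $m\times m$ scalar matrix tensored with $1_K$, so it tends to $0$ in norm. Moreover $x(1-Q_m)\to x$ and $z(1-Q_m)\to z$ in norm as $m\to\infty$.

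(v) Choose a unit vector $\eta\perp\xi$, using $\dim\cH\ge2$. By (ii), $1-p_\xi\in\cJ_\eta$, so $\|(1-p_\xi)L_\eta^m\|\to0$. By \eqref{eq:powers}, $x=p_\xi L_\eta^m$ is therefore bounded below for large $m$. Take $v=x(x^*x)^{-1/2}$.
\end{proof}

\subsection{Compression to the vacuum state}
For the rest of the paper, $\xi$ denotes a fixed unit vector of $\cH$ such that
\begin{equation}\label{eq:real}
\ip\xi\zeta\in\mathbb R\qquad\text{for all }\zeta\in\HR .
\end{equation}
Such a vector exists: $i\HR$ is a proper closed real subspace of $\cH$, and any unit vector orthogonal to it for $\operatorname{Re}\ip\cdot\cdot$ will do. If $U$ is trivial, we choose $\xi\in\HR$. We put
\[
p=p_\xi\in\cC,\qquad u_t=e^{itX_\xi}\in\cC,
\]
and fix an isometry $v\in\cC$ with $pv=v$.

\begin{proposition}\label{prop:key}
For all $a\in\cA$ and all integers $j,k\ge1$, as $t\to\infty$,
\[
\|p\,u_{jt}^*\,a\,u_{kt}\,p-\delta_{j,k}\,\ph(a)p\|\to0\qquad\text{and}\qquad\|p\,u_{jt}^*\,a\Omega\|\to0 .
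\]
\end{proposition}

\begin{proof}
Consider the linear maps
\[
D_t(x)=p\,u_{jt}^*\,x\,u_{kt}\,p-\ph(u_{jt}^*\,x\,u_{kt})\,p,\qquad x\in B(\cF),
\]
which have norm at most $2$. They vanish on $\cC_\xi$, because $p(y\ten1)p=\ip{\delta_0}{y\delta_0}p=\ph(y\ten1)p$. If $x\in\cJ_\xi$, then $\|xu_{kt}p\|\to0$ by \eqref{eq:RL} and Lemma~\ref{lem:J}(iv). Since $p\Omega=\Omega$, both terms of $D_t(x)$ then tend to $0$. The same holds for $x\in\cJ_\xi^*$. By Lemma~\ref{lem:J}(iii), $\|D_t(x)\|\to0$ for every $x\in\cC$.

It remains to find the limit of $\ph(u_{jt}^*au_{kt})$. Put $Y=\sqrt{1-q}\,(r(\xi)+r(\xi)^*)$. By \eqref{eq:ann}, the commutator $[Y,X_\zeta]$ acts on $n$-particle vectors as the scalar $(1-q)q^n(\ip\xi\zeta-\ip\zeta\xi)$. So $Y$ commutes with $\cA$, by \eqref{eq:real}. The operators $Y$ and $X_\xi$ leave the closed span of $\Omega,\xi,\xi^{\ten2},\dots$ invariant and agree on it, so $u_t\Omega=e^{itY}\Omega$. Therefore
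\[
\ph(u_{jt}^*au_{kt})=\ip{e^{ijtY}\Omega}{ae^{iktY}\Omega}=\ip{\Omega}{ae^{i(k-j)tY}\Omega}=\ph(au_{(k-j)t}).
\]
This equals $\ph(a)$ if $j=k$, and tends to $0$ by \eqref{eq:RL} otherwise.

Finally, $p$ is a rank-one projection tensored with $1_K$. Hence \eqref{eq:RL} shows that $pu_{jt}^*\to0$ strongly, which gives the second limit.
\end{proof}

For a tuple $z=(z_1,\dots,z_N)$ in $B(\cF)$, put
\[
T_t(z)=\sum_{j=1}^Nu_{jt}\,p\,z_j .
\]
For fixed $N$ and $a\in\cA$, Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:T}
\Bigl\|T_t(z)^*a\,T_t(z)-\ph(a)\sum_{j=1}^Nz_j^*pz_j\Bigr\|\to0,\qquad\|T_t(z)^*a\Omega\|\to0\qquad(t\to\infty),
\end{equation}
uniformly for $z$ in bounded sets. To verify \eqref{eq:ozawa}, we shall choose $z$ so that $\sum_jz_j^*pz_j$ is close to $1$ and $T_t(z)+T_t(z)^*$ is close to $\cA$.

\section{Simplicity of \texorpdfstring{$q$}{q}-Araki-Woods \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:simple}

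Proposition~\ref{prop:key} shows that a nonzero ideal of $\cA$ cannot annihilate a nonzero representation of $\cC$. Given a proper ideal, we construct such a representation from an eigenstate of one field operator.

\begin{theorem}\label{thm:simple}
The $C^*$-algebra $\cA$ is simple.
\end{theorem}

\begin{proof}
Let $\cI\ne\cA$ be a closed two-sided ideal. Fix a unit vector $\zeta\in\HR$ and a point $\theta$ in the spectrum of the image of $X_\zeta$ in $\cA/\cI$. Evaluation at $\theta$ extends to a state of $\cA/\cI$. Pull this state back to $\cA$ and extend it to $B(\cF)$. In the resulting GNS representation $(\pi,\cK,w_0)$ we have
\[
\pi(\cI)w_0=0,\qquad\pi(X_\zeta)w_0=\theta w_0 .
\]
Consider the closed subspaces
\[
\cM=\{w\in\cK:\pi(\cI)w=0\},\qquad\cE=\{w\in\cK:\pi(\cJ_\zeta)w=0\}.
\]
The first is invariant under $\pi(\cA)$. The second is invariant under $\pi(\cC_\zeta)$, by Lemma~\ref{lem:J}(i).

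\emph{Step 1: $w_0\in\cE$.} Let $h_n(s)=\max\{0,1-n|s-\theta|\}$. Since $X_\zeta$ has no eigenvectors in $\cF$, the operators $h_n(X_\zeta)^2$ tend weakly to $0$. For $x\in\cJ_\zeta$, Lemma~\ref{lem:J}(iv) gives
\[
\|\pi(x)w_0\|^2=\|\pi(xh_n(X_\zeta))w_0\|^2\le\|xh_n(X_\zeta)^2x^*\|\longrightarrow0 .
\]

\emph{Step 2: $\pi(\cC)w_0\subseteq\cM$.} By Lemma~\ref{lem:J}(ii), $\pi(L_\zeta)$ restricts to a unitary $Z$ on $\cE$, and
\begin{equation}\label{eq:coherent}
\pi(L_\eta^*)w=\ip\eta\zeta Z^*w,\qquad\eta\in\cH,\ w\in\cE .
\end{equation}
We claim that
\[
\ip{Z^*w}{\pi(x)Z^*w}=\ip w{\pi(x)w},\qquad x\in\cC,\ w\in\cE .
\]
For $x\in\cC_\zeta$ this holds because $\pi(x)|_{\cE}\in C^*(Z)$ commutes with $Z$. For $x\in\cJ_\zeta+\cJ_\zeta^*$ both sides vanish. So the claim follows from Lemma~\ref{lem:J}(iii).

Taking $x=a^*a$ with $a\in\cI$, we see that $\cE\cap\cM$ is invariant under $Z^*$. By \eqref{eq:coherent} it is invariant under every $\pi(L_\eta^*)$. It contains $w_0$, so $\pi(aL_{\eta_1}^*\cdots L_{\eta_n}^*)w_0\in\cM$ for all $a\in\cA$ and $\eta_j\in\cH$. Now apply Lemma~\ref{lem:span}.

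\emph{Step 3: $\cI=0$.} Let $a\in\cI$. By Proposition~\ref{prop:key}, $(u_tv)^*a(u_tv)\to\ph(a)1$ in norm. Since $u_tv\in\cC$, Step 2 gives $\pi(au_tv)w_0=0$, and so $\ph(a)=0$. Thus $\ph$ vanishes on $\cI$, and faithfulness forces $\cI=0$.
\end{proof}

\section{Selflessness of \texorpdfstring{$q$}{q}-Araki-Woods \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:selfless}

\subsection{The tracial case}\label{sec:tracial}

\begin{proposition}\label{prop:tracial}
If $U$ is trivial, then $(\cA,\ph)$ is completely selfless.
\end{proposition}

\begin{proof}
Here $\xi\in\HR$, so $u_t\in\cA$. Choose a unit vector $\eta\in\HR$ orthogonal to $\xi$, and put $y_t=\sqrt2\cos(tX_\eta)\in\cA$ and $p^\perp=1-p$. We write $\approx$ when the difference of the two sides tends to $0$ in norm as $t\to\infty$. By \eqref{eq:RL}, both $y_t$ and $y_t^2-1=\cos(2tX_\eta)$ tend weakly to $0$. Since $p^\perp\in\cJ_\eta$, Lemma~\ref{lem:J}(iv) gives $p^\perp y_tp^\perp\approx0$ and $p^\perp y_t^2p^\perp\approx p^\perp$. Consequently
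\begin{equation}\label{eq:y}
p^\perp y_tpy_tp^\perp\approx p^\perp,\qquad py_tp^\perp+p^\perp y_tp\approx y_t-py_tp .
\end{equation}

Fix $N\ge1$. By Proposition~\ref{prop:key} with $a=1$, the row $(u_tp,\dots,u_{Nt}p)$ has norm tending to $1$. Hence the maps $\Psi_t(x)=\sum_{j=1}^Nu_{jt}\,pxp\,u_{jt}^*$ satisfy $\limsup_t\|\Psi_t\|\le1$. Take $z_j=N^{-1/2}y_tp^\perp u_{jt}^*$ and $T=T_t(z)$. Then \eqref{eq:y} gives
\[
\sum_{j=1}^Nz_j^*pz_j\approx1-\frac1N\Psi_t(1),\qquad
T+T^*\approx\frac1{\sqrt N}\sum_{j=1}^Nu_{jt}\,y_t\,u_{jt}^*-\frac1{\sqrt N}\Psi_t(y_t).
\]
The sum $\sum_ju_{jt}y_tu_{jt}^*$ belongs to $\cA$. Together with \eqref{eq:T}, this shows that for every $a\in\cA$
\[
\limsup_{t\to\infty}\|T^*aT-\ph(a)1\|\le\frac{|\ph(a)|}N,\qquad
\lim_{t\to\infty}\|T^*a\Omega\|=0,\qquad
\limsup_{t\to\infty}\dist(T+T^*,\cA)\le\sqrt{\frac2N}.
\]
So \eqref{eq:ozawa} holds if we take first $N$ and then $t$ large, and Theorem~\ref{thm:ozawa} applies.
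\end{proof}

\subsection{The nontracial case}
Nontriviality of $U$ is used only through the next lemma. Parts (i) and (ii) appear in \cite[Section 6]{KLW26}, and part (iii) extends a computation in \cite[Corollary 7.3]{KLW26}. We derive all three from one binomial expansion.

\begin{lemma}\label{lem:c}
If $U$ is nontrivial, there is $c\in\cA$ such that
\begin{enumerate}
\item[(i)] $\sup_n\|c^n\|<\infty$;
\item[(ii)] $c^{*n}c^n$ converges in norm to a nonzero element $B\in\cA_+$;
\item[(iii)] $\dist(xc^n,\cA)\to0$ for every $x\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner product is not real on $\HR$. By the real Gram--Schmidt process and a change of sign, there are unit vectors $\zeta_1,\zeta_2\in\HR$ with $\ip{\zeta_1}{\zeta_2}=-i\alpha$ and $\alpha>0$. The nonzero vectors $\zeta_1+i\zeta_2$ and $\zeta_1-i\zeta_2$ are orthogonal, with squared norms $2+2\alpha$ and $2-2\alpha$. Let $e$ and $f$ be their normalizations, and put
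\[
c=\frac{X_{\zeta_1}+iX_{\zeta_2}}{\sqrt{2+2\alpha}}=L_e+\mu L_f^*,\qquad\mu=\sqrt{\frac{1-\alpha}{1+\alpha}}<1 .
\]
Since $L_f^*L_e=qL_eL_f^*$, the $q$-binomial theorem gives
\begin{equation}\label{eq:binom}
c^n=\sum_{k=0}^n\binom nk_q\mu^kL_e^{n-k}L_f^{*k},\qquad0<\binom nk_q=\frac{d_n}{d_kd_{n-k}}\le C_q^2 .
\end{equation}
By \eqref{eq:powers}, $\|c^n\|\le C_q^3/(1-\mu)$, which proves (i).

Let $\eta\in\cH$. Multiply \eqref{eq:binom} on the left by $L_\eta^*$, and use \eqref{eq:ccr} and the identity $(1-q^{n-k})\binom nk_q=(1-q^n)\binom{n-1}k_q$ for $k<n$. This gives
\[
L_\eta^*c^n=(1-q^n)\ip\eta e\,c^{n-1}+\sum_{k=0}^n\binom nk_qq^{n-k}\mu^kL_e^{n-k}L_\eta^*L_f^{*k}.
\]
The last sum has norm at most $(n+1)C_q^3\|L_\eta\|\max\{|q|,\mu\}^n$. Hence
\begin{equation}\label{eq:eigen}
\sum_{n\ge1}\|L_\eta^*c^n-\ip\eta e\,c^{n-1}\|<\infty .
\end{equation}

For (ii), note that
\[
c^{*(n+1)}c^{n+1}-c^{*n}c^n=c^{*n}(L_e^*c^{n+1}-c^n)+\mu\,(L_f^*c^n)^*c^{n+1}.
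\]
These differences are summable in norm, by (i) and \eqref{eq:eigen}. So the limit $B$ exists, and $\ph(B)=\lim_n\|L_e^n\Omega\|^2=\lim_nd_n>0$.

For (iii), iterate \eqref{eq:eigen}. For $a\in\cA$ and $\eta_1,\dots,\eta_m\in\cH$ we get
\[
\bigl\|aL_{\eta_1}^*\cdots L_{\eta_m}^*c^n-\ip{\eta_1}e\cdots\ip{\eta_m}e\,ac^{n-m}\bigr\|\to0\qquad(n\to\infty).
\]
As $ac^{n-m}\in\cA$, the assertion follows from (i) and Lemma~\ref{lem:span}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tracial} we may assume that $U$ is nontrivial. Let $c$ and $B$ be as in Lemma~\ref{lem:c}. Since $\cA$ is unital and simple by Theorem~\ref{thm:simple}, there are $b_1,\dots,b_N\in\cA$ with $\sum_jb_j^*Bb_j=1$. The tuples $z^{(n)}=(vc^nb_1,\dots,vc^nb_N)$ form a bounded set. Because $pv=v$ and $v^*v=1$,
\[
\sum_{j=1}^N(z_j^{(n)})^*p\,z_j^{(n)}=\sum_{j=1}^Nb_j^*c^{*n}c^nb_j\longrightarrow1\qquad(n\to\infty).
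\]
Moreover $u_{jt}v\in\cC$, so Lemma~\ref{lem:c}(iii) shows that for each fixed $t$ the distance from
\[
T_t(z^{(n)})=\sum_{j=1}^N(u_{jt}v)\,c^nb_j
\]
to $\cA$ tends to $0$ as $n\to\infty$.

Let a finite set $F\subseteq\cA$ and $\varepsilon>0$ be given. First choose $t$ so that both quantities in \eqref{eq:T} are less than $\varepsilon/2$ for all $a\in F$ and all $z=z^{(n)}$. Then take $n$ large and replace $T_t(z^{(n)})$ by a nearby element of $\cA$. We obtain $T\in\cA$ with
\begin{equation}\label{eq:final}
\|T^*aT-\ph(a)1\|<\varepsilon,\qquad\|T^*a\Omega\|<\varepsilon,\qquad a\in F .
\end{equation}
By Theorem~\ref{thm:ozawa}, $(\cA,\ph)$ is completely selfless.

Finally, let $a\in\cA_+$ be nonzero, so that $\ph(a)>0$. Applying \eqref{eq:final} with $F=\{a\}$ and $\varepsilon=\ph(a)$ gives $T\in\cA$ with $T^*aT$ invertible. Then $x=T(T^*aT)^{-1/2}\in\cA$ satisfies $x^*ax=1$. Hence $\cA$ is simple and purely infinite.
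\end{proof}

\end{document}
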